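\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ex}{\varepsilon}

\begin{document}

\title{Maximal Pfaffian Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gibson (1971, Conversion of the Permanent into the Determinant, Proc. Amer. Math. Soc. 27: 471-476)
showed that a sign-nonsingular matrix of order $n$ has at most $(n^2+3n-2)/2$ nonzero entries.
Such a matrix is {\it maximal} if none of its zeros can be made nonzero without losing
sign-nonsingularity. Maximal matrices may be far sparser than Gibson's bound, and we determine
exactly how sparse.

\smallskip
We prove a generation theorem for the bipartite graphs of the fully indecomposable maximal
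sign-nonsingular matrices. As an application, we show that the least number of nonzero entries
in such a matrix is $\lceil 27n/7\rceil-6$ for all $n\geq 13$, and we describe the matrices
that have exactly $27n/7-6$. We also find, for every $n$, all the numbers of nonzero entries that occur.
They form an interval, except that four values are missing in orders $7$, $8$ and $14$.

\smallskip
The proof rests on the description of Pfaffian braces by Robertson, Seymour and Thomas
(1999, Ann. of Math. 150: 929-975) and by McCuaig (2004, Electronic J. Combinatorics 11: R79).
\end{abstract}

\section{Sign-nonsingular matrices and Pfaffian graphs}
\label{sec:intro}

Our terminology in matching theory follows Lov\'asz and Plummer \cite{lopl86}, and
Brualdi and Shader \cite{brsh95} is our reference for sign patterns.
Every graph in this paper is finite, simple and bipartite.
We write $G[A,B]$ for a graph $G$ with color classes $A$ and $B$, and we put
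$n_G:=|V(G)|/2$ and $m_G:=|E(G)|$.
A connected graph with at least one edge is {\it matching covered} if each of its edges
lies in a perfect matching.

\smallskip
Suppose that $|A|=|B|$, and number the vertices of each class.
A perfect matching $M$ is then a bijection $\pi_M:A\to B$, which has a sign as a permutation.
Given a {\it signing} $s:E(G)\to\{1,-1\}$, the {\it sign of $M$} is
$\sgn(\pi_M)\prod_{e\in M}s(e)$.
The signing is {\it Pfaffian} if all perfect matchings have the same sign, and
$G$ is {\it Pfaffian} if it admits such a signing.
A Pfaffian signing remains Pfaffian under {\it switching}, that is, under negating all edges at a vertex.
It also restricts to a Pfaffian signing of any spanning subgraph, and of $G-a-b$ for any edge $ab$.

\smallskip
A square $(0,1,-1)$-matrix is {\it sign-nonsingular} if all real matrices with the same sign
pattern are nonsingular. Regard the matrix as a signed bipartite graph, with one vertex for each row
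and each column, and one edge for each nonzero entry.
Then the matrix is sign-nonsingular precisely when the graph has a perfect matching and the signing is Pfaffian.
It is {\it fully indecomposable} precisely when the graph is matching covered.

\subsection{Tight cuts and braces}

Let $G[A,B]$ be matching covered. For $X\subset V(G)$, let $\overline{X}:=V(G)-X$, and let
$\partial(X)$ be the set of edges between $X$ and $\overline{X}$.
This cut is {\it tight} if every perfect matching has exactly one edge in it, and it is
{\it nontrivial} if $|X|,|\overline{X}|\geq 2$.
A {\it brace} is a matching covered graph with no nontrivial tight cut.
The two {\it contractions} of a tight cut are obtained by shrinking $\overline{X}$, or $X$, to one vertex
and keeping one edge from each class of parallel edges.
We need the following standard facts; see \cite{lopl86,lova87}.

\begin{prp}
\label{prp:standard}
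Let $G[A,B]$ be a matching covered graph.
\begin{enumerate}[(i)]
\item For all $a\in A$ and $b\in B$, the graph $G-a-b$ has a perfect matching.
Hence, if $a$ and $b$ are nonadjacent, $G+ab$ is matching covered, and it is a brace whenever $G$ is.
\item If $n_G\geq 2$ then $G$ is $2$-connected. If $G$ is a brace and $n_G\geq 3$ then $G$ is $3$-connected.
\item A cut $\partial(X)$ is tight if and only if, possibly after exchanging $X$ and $\overline{X}$,
we have $|X\cap A|=|X\cap B|+1$ and no edge joins $X\cap B$ to $\overline{X}\cap A$.
\item Both contractions of a tight cut are matching covered. \qed
\end{enumerate}
\end{prp}

The next result is due to Vazirani and Yannakakis \cite{vaya89} and to Little and Rendl \cite{lire91}.
(Parallel edges have no effect on being Pfaffian, since they may be given equal signs.)

\begin{thm}
\label{thm:tight}
Let $\partial(X)$ be a tight cut of a matching covered graph $G$.
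Then $G$ is Pfaffian if and only if both contractions of $\partial(X)$ are Pfaffian.
\end{thm}

\subsection{Pfaffian braces}

The {\it Heawood graph} $H$ is the point-line incidence graph of the Fano plane.
It is a cubic brace with $n_H=7$ and $m_H=21$.

\smallskip
Let $C$ be a $4$-cycle of a graph $G_0$ such that $G_0-V(C)$ has a perfect matching.
Suppose that $G_0$ is the union of subgraphs $G_1$, $G_2$ and $G_3$, any two of which intersect
exactly in $C$, and each of which has a vertex outside $C$.
A graph obtained from $G_0$ by deleting some edges of $C$, possibly none,
is a {\it trisum} of $G_1$, $G_2$ and $G_3$.
Let $\mathcal{T}$ be the smallest class of graphs that contains the planar braces with at least four vertices
and is closed under trisums.
Robertson, Seymour and Thomas \cite{rst99} and McCuaig \cite{mccu04} independently proved the following.

\begin{thm}
\label{thm:rst}
A brace with at least four vertices is Pfaffian if and only if it is the Heawood graph
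or it belongs to $\mathcal{T}$.
\end{thm}

\subsection{Maximal Pfaffian graphs}

A sign-nonsingular matrix is {\it maximal} if replacing any one zero by $1$ or by $-1$
gives a matrix that is not sign-nonsingular. The corresponding notion for graphs is this.

\begin{Def}
{\sc [Maximal Pfaffian Graph]}
A matching covered graph $G[A,B]$ is {\it maximal Pfaffian} if it is Pfaffian, and
$G+ab$ is not Pfaffian for any nonadjacent $a\in A$ and $b\in B$.
\end{Def}

The two notions agree because of the well-known fact that a Pfaffian signing of a matching covered
bipartite graph is unique up to switching; see \cite{brsh95}. We include the short argument.

\begin{prp}
\label{prp:matrix}
A fully indecomposable sign-nonsingular matrix is maximal if and only if its graph is maximal Pfaffian.
\end{prp}
\begin{proof}
Let $G[A,B]$ be the graph and $s$ its signing. If $G$ is maximal Pfaffian, the matrix is clearly maximal.
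Suppose instead that some $G+ab$ has a Pfaffian signing $s'$.

Fix a perfect matching $M$ of $G$. For an $M$-alternating cycle $C$ of $G$, the matchings $M$ and
$M\triangle E(C)$ have equal signs under $s$, and also under $s'$. So $\prod_{e\in E(C)}s(e)s'(e)=1$.
Directing all edges from $A$ to $B$ and contracting $M$ gives a strongly connected digraph, whose directed cycles
span its cycle space. Hence the $M$-alternating cycles span the cycle space of $G$,
and $ss'$ has product $1$ on every cycle of $G$.
Thus $s'$ can be switched to agree with $s$ on $G$, and the matrix is not maximal.
\end{proof}

The question we study is how many nonzero entries a fully indecomposable maximal sign-nonsingular
matrix of order $n$ can have. The largest value was found by Gibson \cite{gibs71}.

\begin{thm}
\label{thm:gibson}
If a Pfaffian graph $G$ has a perfect matching, then $m_G\leq (n_G^2+3n_G-2)/2$.
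\end{thm}

Maximal matrices were later studied by Brualdi and Shader \cite{brsh91,brsh95}, and by
Lundy, Maybee and Van Buskirk \cite{lmv96}.
Green \cite{gree93}, and Drew, Green, Johnson, Olesky and van den Driessche \cite{dgjod95},
considered those with a prescribed number of zeros, and classified the ones whose number of nonzero entries
is within two of Gibson's bound.
To our knowledge, neither the smallest value nor the set of all values has been determined for general $n$.

\smallskip
Planar quadrangulations suggest that the smallest value should be about $4n$.
We will see that every maximal Pfaffian brace other than $K_2$ and $H$ has exactly $4n-4$ edges,
whereas $H$ has $4n-7$. Nevertheless, no lower bound of the form $4n-c$ holds.
For $n\geq 2$, define
\[
\mu(n):=
\begin{cases}
4n-4 & \text{if } 2\leq n\leq 6,\\
4n-6 & \text{if } 8\leq n\leq 12,\\
\lceil 27n/7\rceil-6 & \text{if } n=7 \text{ or } n\geq 13.
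\end{cases}
\]

\begin{thm}
\label{thm:spectrum}
Let $n\geq 2$ and $m$ be integers. There is a fully indecomposable maximal sign-nonsingular matrix
of order $n$ with exactly $m$ nonzero entries if and only if
\[
\mu(n)\leq m\leq \frac{n^2+3n-2}{2}
\qquad\text{and}\qquad
(n,m)\notin\{(7,22),\ (7,23),\ (8,27),\ (14,49)\}.
\]
\end{thm}

\bigskip
\noindent
{\bf Organization of this paper:}
Section~\ref{sec:braces} identifies the braces that are maximal Pfaffian.
In Section~\ref{sec:tool} we prove the Main Theorem (\ref{thm:main}), which generates all
maximal Pfaffian graphs from these braces by a single operation.
Section~\ref{sec:application} applies it. There we prove the bound $m_G\geq 27n_G/7-6$ and find all graphs
that attain it (Theorem~\ref{thm:lower}), and we then prove Theorem~\ref{thm:spectrum}.

\section{Maximal Pfaffian braces}
\label{sec:braces}

Robertson, Seymour and Thomas \cite{rst99} deduced from Theorem~\ref{thm:rst} that a Pfaffian brace $G$
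with $n_G\geq 2$ has at most $4n_G-4$ edges. We need to know that, with the exception of $H$,
one can always reach this number by adding edges.

\begin{lem}
\label{lem:fill}
Every $G\in\mathcal{T}$ is a spanning subgraph of some $G'\in\mathcal{T}$ with $m_{G'}=4n_G-4$.
\end{lem}
\begin{proof}
We use induction on $n_G$. Suppose first that $G$ is a planar brace.
If $n_G=2$ then $G$ is the $4$-cycle $C_4$, and we take $G':=G$.
Otherwise $G$ is $3$-connected, so in a plane drawing every face is bounded by an induced cycle.
If such a cycle has length at least six, join two vertices at distance three along it.
By Proposition~\ref{prp:standard}(i), this gives another planar brace.
Repeat until all faces have length four. Euler's formula then gives $4n_G-4$ edges.

\smallskip
Now let $G$ be a trisum of $G_1,G_2,G_3\in\mathcal{T}$ along the $4$-cycle $C$.
Each $G_i$ has fewer vertices than $G$. Let $G_i'$ be the supergraph given by the induction hypothesis,
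and let $G':=G_1'\cup G_2'\cup G_3'$.
Since $G_i'$ is bipartite, $C$ has no chord in it, so any two of the $G_i'$ intersect exactly in $C$.
Also, $G'-V(C)$ contains $G-V(C)$, and so it has a perfect matching.
Thus $G'$ is a trisum of the $G_i'$ in which no edge is deleted, and $G'\in\mathcal{T}$.
Finally, $n_G=n_{G_1}+n_{G_2}+n_{G_3}-4$, whence
\[
m_{G'}=\sum_{i=1}^3(4n_{G_i}-4)-8=4n_G-4. \qedhere
\]
\end{proof}

\begin{prp}
\label{prp:max-braces}
Let $G$ be a Pfaffian brace with $n_G\geq 2$.
Then $G$ is maximal Pfaffian if and only if $G$ is the Heawood graph or $m_G=4n_G-4$.
\end{prp}
\begin{proof}
Suppose first that $G$ is not the Heawood graph. Then $G\in\mathcal{T}$ by Theorem~\ref{thm:rst}.
The graph $G'$ of Lemma~\ref{lem:fill} is a brace by Proposition~\ref{prp:standard}(i),
and it is therefore Pfaffian by Theorem~\ref{thm:rst}.
If $m_G<4n_G-4$, then adding to $G$ any further edge of $G'$ gives a Pfaffian graph, so $G$ is not maximal.
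We also see that no Pfaffian brace has more than $4n-4$ edges on $2n\geq 4$ vertices.
Hence, if $m_G=4n_G-4$, every brace $G+ab$ is non-Pfaffian, and $G$ is maximal.

\smallskip
It remains to show that $H$ is maximal Pfaffian, a known fact that is quick to check.
Let $a$ be a point of the Fano plane, and let $b=\{x_1,x_2,x_3\}$ be a line that misses $a$.
Let $y_i$ be the third point of the line $\ell_i$ through $a$ and $x_i$.
The three remaining lines are $\ell_i':=\{x_i,y_j,y_k\}$, where $\{i,j,k\}=\{1,2,3\}$.
So $H-a-b$ consists of the six edges $\ell_i'y_j$ with $i\neq j$, and the three paths $\ell_i'x_i\ell_iy_i$.

In other words, $H-a-b$ arises from $K_{3,3}$ by subdividing three edges twice each.
It is matching covered, and shrinking the three sets $\{x_i,\ell_i,y_i\}$, each of which defines a tight cut,
gives back $K_{3,3}$. The brace $K_{3,3}$ has nine edges and is therefore not Pfaffian.
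By Theorem~\ref{thm:tight}, neither is $H-a-b$. Hence $H+ab$ is not Pfaffian.
\end{proof}

\section{An induction tool for maximal Pfaffian graphs}
\label{sec:tool}

\subsection{Full splicing}

Splicing is the usual way to reverse a tight cut contraction.
We use the version in which the cut receives as many edges as possible.
Constructions of this kind are familiar for sign-nonsingular matrices (see \cite{brsh95,lmv96}),
and we do not claim the operation as new.

\begin{Def}
{\sc [Full Splicing]}
Let $G_1$ and $G_2$ be disjoint matching covered graphs, each with at least four vertices.
Let $v_i$ be a vertex of $G_i$, and let $N_i$ be its set of neighbors.
The {\it full splicing of $G_1$ and $G_2$ at $v_1$ and $v_2$} is obtained from
$(G_1-v_1)\cup(G_2-v_2)$ by joining every vertex of $N_1$ to every vertex of $N_2$.
\end{Def}

Let $G[A,B]$ be this graph, and let $X:=V(G_1)-v_1$.
We always name the color classes so that $N_1\subseteq A$ and $N_2\subseteq B$.
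For any $a\in N_1$ and $b\in N_2$, a perfect matching of $G_1$ containing $av_1$ and a
perfect matching of $G_2$ containing $v_2b$ combine to give a perfect matching of $G$ containing $ab$.
It follows that $G$ is matching covered.
By Proposition~\ref{prp:standard}(iii), $\partial(X)$ is a tight cut, and its contractions are $G_1$ and $G_2$.
If $d_i:=|N_i|$, then $d_i\geq 2$ and
\begin{equation}
\label{eq:count}
n_G=n_{G_1}+n_{G_2}-1,\qquad m_G=m_{G_1}+m_{G_2}-d_1-d_2+d_1d_2.
\end{equation}

\begin{lem}
\label{lem:down}
Let $\partial(X)$ be a nontrivial tight cut of a maximal Pfaffian graph $G$.
Then its contractions $G_1$ and $G_2$ are maximal Pfaffian, and $G$ is their full splicing
at the two contraction vertices.
\end{lem}
\begin{proof}
Choose $X$ as in Proposition~\ref{prp:standard}(iii). Let $G_1$ have vertex set $X\cup\{v_1\}$,
and let $G_2$ have vertex set $\overline{X}\cup\{v_2\}$.
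The neighbors of $v_1$ form a set $N_1\subseteq X\cap A$, and those of $v_2$ form a set
$N_2\subseteq\overline{X}\cap B$. Both contractions are Pfaffian by Theorem~\ref{thm:tight}.
None of the edges that we add below joins $X\cap B$ to $\overline{X}\cap A$,
so $\partial(X)$ stays tight in each case.

\smallskip
Suppose that $a\in N_1$ and $b\in N_2$ are nonadjacent. The contractions of $G+ab$ are again $G_1$ and $G_2$,
so $G+ab$ is Pfaffian, which is impossible. Thus $G$ is the full splicing.

\smallskip
Now suppose that $G_1+ab$ is Pfaffian, where $ab$ is a new edge and $a\in X\cap A$.
If $b\neq v_1$, add $ab$ to $G$. If $b=v_1$, add to $G$ an edge from $a$ to any vertex of $N_2$.
Either way the added edge is new, and the contractions of the resulting graph are $G_1+ab$ and $G_2$.
That graph is Pfaffian, a contradiction. So $G_1$ is maximal Pfaffian, and by symmetry so is $G_2$.
\end{proof}

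The converse needs more, since a new edge may destroy the tight cut.

\begin{lem}
\label{lem:up}
Every full splicing of two maximal Pfaffian graphs is maximal Pfaffian.
\end{lem}
\begin{proof}
We use the notation introduced after the definition of full splicing.
The graph $G$ is Pfaffian by Theorem~\ref{thm:tight}. Let $a\in A$ and $b\in B$ be nonadjacent.

\smallskip
Suppose first that $a\in X$ or $b\in\overline{X}$. Then $\partial(X)$ is tight in $G+ab$.
If $a$ and $b$ lie on the same side of the cut, one of the contractions gains the edge $ab$.
If $a\in X$ and $b\in\overline{X}$, then $a\notin N_1$ or $b\notin N_2$,
so $G_1$ gains the edge $av_1$ or $G_2$ gains the edge $v_2b$.
In each case some contraction is not Pfaffian, and so $G+ab$ is not Pfaffian.

\smallskip
Now suppose that $a\in\overline{X}$ and $b\in X$, and assume that $G+ab$ has a Pfaffian signing $s$.
Let $M$ be a perfect matching of $G-a-b$.
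The set $X-b$ has two more vertices in $A$ than in $B$, and its vertices in $B$ have all their neighbors in $X$.
So $M$ has exactly two edges in $\partial(X)$, say $a_1b_1$ and $a_2b_2$, with $a_i\in N_1$ and $b_i\in N_2$.
Since the splicing is full, $a_1b_2$ and $a_2b_1$ are edges too. Put
\[
\sigma:=s(a_1b_1)\,s(a_1b_2)\,s(a_2b_1)\,s(a_2b_2).
\]
Replacing $a_1b_1,a_2b_2$ by $a_1b_2,a_2b_1$ in the perfect matching $M+ab$ changes its permutation
by a transposition. The sign of the matching does not change, and so $\sigma=-1$.

\smallskip
On the other hand, for $i,j\in\{1,2\}$, choose a perfect matching $P_i$ of $G_1-v_1-a_i$ and a perfect matching
$Q_j$ of $G_2-v_2-b_j$. Then $M_{ij}:=P_i\cup\{a_ib_j\}\cup Q_j$ is a perfect matching of $G+ab$.
Let $\pi_{ij}:A\to B$ be its bijection.
The permutation $\pi_{2j}^{-1}\pi_{1j}$ of $A$ fixes each vertex of $\overline{X}\cap A$ and sends $a_1$ to $a_2$.
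It sends any other vertex of $X\cap A$ along an edge of $P_1$ and back along an edge of $P_2$.
This permutation does not depend on $j$, so the product of the four numbers $\sgn(\pi_{ij})$ is $1$.

The four matchings $M_{ij}$ have equal signs, so the product of their signs is also $1$.
Each $P_i$ and each $Q_j$ contributes to this product twice. What remains is $\sigma=1$, a contradiction.
\end{proof}

\subsection{Main Theorem}

\begin{thm}
\label{thm:main}
{\sc [Main Theorem]}
A graph $G$ with at least four vertices is maximal Pfaffian if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $G$ is the Heawood graph;
\item $G$ is a Pfaffian brace with $m_G=4n_G-4$;
\item $G$ is a full splicing of two smaller maximal Pfaffian graphs.
\end{enumerate}
\end{thm}
\begin{proof}
The graphs in (i) and (ii) are maximal Pfaffian by Proposition~\ref{prp:max-braces},
and those in (iii) by Lemma~\ref{lem:up}.
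Conversely, let $G$ be maximal Pfaffian. If it is a brace, Proposition~\ref{prp:max-braces} gives (i) or (ii).
Otherwise it has a nontrivial tight cut, and Lemma~\ref{lem:down} gives (iii).
\end{proof}

The proof of Lemma~\ref{lem:fill} also describes the braces in (ii).
Each is built from planar braces whose faces all have length four, by trisums that delete no edge.

\section{An application}
\label{sec:application}

Define the {\it excess} of $G$ as $\ex(G):=m_G-(4n_G-4)$.
The Heawood graph has excess $-3$, and the braces in Theorem~\ref{thm:main}(ii) have excess $0$.
If $G$ is the full splicing of $G_1$ and $G_2$ at vertices of degrees $d_1$ and $d_2$, then (\ref{eq:count}) gives
\begin{equation}
\label{eq:excess}
\ex(G)=\ex(G_1)+\ex(G_2)+(d_1-1)(d_2-1)-1.
\end{equation}
So splicing two copies of $H$ directly gives excess $-3$ once more.
To go lower, we will put a $4$-cycle between them.

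\smallskip
To {\it double} a vertex $v$ of a graph is to form the full splicing of the graph with $C_4$ at $v$.
This replaces $v$ by two vertices with the same neighbors as $v$, and adds a vertex of degree two adjacent to both.
If $v$ has degree $d$, doubling raises $n_G$ by one and the excess by $d-2$.

\begin{Def}
{\sc [Twin Join]}
Let $G_1$ and $G_2$ be disjoint matching covered graphs, and let $v_i$ be a vertex of degree three in $G_i$.
Their {\it twin join} at $v_1$ and $v_2$ is obtained by deleting $v_1$ and $v_2$,
and adding two new vertices, each adjacent to all six neighbors of $v_1$ and $v_2$.
\end{Def}

Equivalently, we double $v_1$, and then form the full splicing with $G_2$ at the new vertex of degree two and at $v_2$.
So a twin join of maximal Pfaffian graphs is maximal Pfaffian.
It has $n_G=n_{G_1}+n_{G_2}$ and $m_G=m_{G_1}+m_{G_2}+6$.

\smallskip
Let $\mathcal{H}$ be the smallest family that contains the Heawood graph and is closed under twin joins.
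By induction, each $G\in\mathcal{H}$ is maximal Pfaffian and satisfies $m_G=27n_G/7-6$.
In a twin join with a new copy of $H$, ten vertices of that copy keep degree three.
Hence, for each $j\geq 1$, some member of $\mathcal{H}$ has $n_G=7j$ and has a vertex of degree three.
Its excess is $-j-2$.

\subsection{The lower bound}

Put
\[
\varphi(G):=7m_G-27n_G+42=7\ex(G)+n_G+14.
\]
We want to show that $\varphi(G)\geq 0$. For a full splicing, (\ref{eq:count}) and (\ref{eq:excess}) give
\begin{equation}
\label{eq:phi}
\varphi(G)=\varphi(G_1)+\varphi(G_2)+7(d_1-1)(d_2-1)-22.
\end{equation}
The last two terms can have a negative sum, but only if one of the spliced vertices has degree two.
We therefore prove a stronger statement, in which such vertices carry credit.
Let $\tau(G)$ be the number of vertices of degree two in $G$, except that $\tau(C_4):=2$.

\begin{lem}
\label{lem:credit}
Every maximal Pfaffian graph $G$ with $n_G\geq 2$ satisfies $\varphi(G)\geq 8\tau(G)$.
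\end{lem}
\begin{proof}
We apply the Main Theorem and induction on $n_G$.
We have $\varphi(H)=0=\tau(H)$ and $\varphi(C_4)=16=8\tau(C_4)$.
Any other brace in Theorem~\ref{thm:main}(ii) has $\varphi(G)=n_G+14$, and has $\tau(G)=0$ because it is $3$-connected.

\smallskip
Now let $G$ be the full splicing of maximal Pfaffian graphs $G_1$ and $G_2$ at $v_1$ and $v_2$.
Let $\delta_i:=1$ if $d_i=2$, and $\delta_i:=0$ otherwise.
Each neighbor of $v_i$ loses one edge and gains at least two, so its degree in $G$ is at least three.
Hence at most $\tau(G_i)-\delta_i$ vertices of $G_i-v_i$ have degree two in $G$.
This is true also when $G_i=C_4$, because only one vertex of $C_4$ is distinct from $v_i$ and nonadjacent to it.
As $G\neq C_4$, we obtain
\[
\tau(G)\leq t:=\bigl(\tau(G_1)-\delta_1\bigr)+\bigl(\tau(G_2)-\delta_2\bigr).
\]
By (\ref{eq:phi}) and the induction hypothesis,
\begin{equation}
\label{eq:step}
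\varphi(G)\geq 8t+r,\qquad\text{where } r:=7(d_1-1)(d_2-1)-22+8\delta_1+8\delta_2.
\end{equation}
If $d_1=d_2=2$ then $r=1$. If $d_1,d_2\geq 3$ then $r\geq 6$.
If one degree is two and the other is $d\geq 3$, then $r=7(d-3)$.
So $r\geq 0$ in all cases, and the lemma follows.
\end{proof}

\begin{thm}
\label{thm:lower}
Let $G$ be a maximal Pfaffian graph with $n_G\geq 2$. Then $m_G\geq 27n_G/7-6$,
with equality if and only if $G\in\mathcal{H}$.
\end{thm}
\begin{proof}
The inequality says that $\varphi(G)\geq 0$, which follows from Lemma~\ref{lem:credit}.
We have seen that members of $\mathcal{H}$ attain it.
Assume that $\varphi(G)=0$. We show that $G\in\mathcal{H}$ by induction on $n_G$.

\smallskip
If $G$ is a brace, it must be $H$. Otherwise $G$ is a full splicing, and we use the notation of the last proof.
In (\ref{eq:step}) we must have $t=r=0$, and also $\varphi(G_i)=8\tau(G_i)$ for both $i$.
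Since $r=0$, we may assume that $d_1=2$ and $d_2=3$. Since $t=0$, we get $\tau(G_1)=1$ and $\tau(G_2)=0$.
Thus $\varphi(G_2)=0$, and so $G_2\in\mathcal{H}$. Also $\varphi(G_1)=8$, and $G_1\neq C_4$.

\smallskip
Let $Y$ consist of $v_1$ and its two neighbors. Then $\partial(Y)$ is a nontrivial tight cut of $G_1$,
and the contraction that keeps $Y$ is $C_4$.
By Lemma~\ref{lem:down}, $G_1$ arises from a maximal Pfaffian graph $G_3$ by doubling a vertex $v_3$,
and $v_1$ is the new vertex of degree two.
Let $d_3$ be the degree of $v_3$. By (\ref{eq:phi}),
\[
8=\varphi(G_1)=\varphi(G_3)+7d_3-13.
\]
If $d_3=2$, then $\varphi(G_3)=7<8\tau(G_3)$, contrary to Lemma~\ref{lem:credit}.
As $\varphi(G_3)\geq 0$, it follows that $d_3=3$ and $\varphi(G_3)=0$.
So $G_3\in\mathcal{H}$, and $G$ is the twin join of $G_3$ and $G_2$ at $v_3$ and $v_2$.
\end{proof}

\subsection{Small orders}

\begin{prp}
\label{prp:small}
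Let $G$ be a maximal Pfaffian graph, and let $n:=n_G\geq 2$.
\begin{enumerate}[(i)]
\item If $n\leq 7$ and $G$ is not the Heawood graph, then $\ex(G)\geq 0$.
\item If $8\leq n\leq 12$, then $\ex(G)\geq -2$.
\item If $n=8$, then $\ex(G)\neq -1$.
\item If $n=14$, then $\ex(G)\neq -3$.
\end{enumerate}
\end{prp}
\begin{proof}
We use induction on $n$. All four statements hold for braces.
So let $G$ be the full splicing of maximal Pfaffian graphs $G_1$ and $G_2$ at vertices of degrees $d_1$ and $d_2$.
Write $n_i:=n_{G_i}$ and $\ex_i:=\ex(G_i)$, and assume that $n_1\geq n_2$.
Then $n_1+n_2=n+1$ and $n_2\geq 2$. By (\ref{eq:excess}), we have $\ex(G)\geq\ex_1+\ex_2$.

\smallskip
(i) Here $n_1,n_2\leq 6$, so $\ex_1,\ex_2\geq 0$.

\smallskip
(ii) Here $n_2\leq 6$, so $\ex_2\geq 0$. If $G_1\neq H$ then $\ex_1\geq -2$ by (i) and (ii).
If $G_1=H$ then $d_1=3$, and (\ref{eq:excess}) gives $\ex(G)\geq -3+2-1=-2$.

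\smallskip
(iii) If $\ex(G)<0$, then (i) forces $G_1=H$. Hence $G_2=C_4$ and $\ex(G)=-2$.

\smallskip
(iv) Assume that $\ex(G)=-3$. Suppose first that $n_2\leq 6$.
Then $\ex_1\leq -3$ and $9\leq n_1\leq 13$. By (ii) we have $n_1=13$, and so $G_2=C_4$.
Theorem~\ref{thm:lower} shows that $\ex_1=-3$, and then (\ref{eq:excess}) gives $d_1=2$.
But $\varphi(G_1)=6$, so $G_1$ has no vertex of degree two by Lemma~\ref{lem:credit}. This is a contradiction.

The other possibility is $n_1=8$ and $n_2=7$. As $\ex_1\geq -2$, we have $\ex_2<0$, and so $G_2=H$.
Now (\ref{eq:excess}) reads $-3=\ex_1+2d_1-6$. Thus $\ex_1$ is odd and negative, contrary to (ii) and (iii).
\end{proof}

\subsection{All possible sizes}

Call a pair $(n,\ex)$ {\it attainable} if some maximal Pfaffian graph $G$ has $n_G=n$ and excess $\ex$.
Doubling a vertex of degree two leaves the excess unchanged and creates another vertex of degree two.
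So if $G$ has such a vertex, we can repeat this step and attain $(n,\ex(G))$ for every $n\geq n_G$,
each time by a graph that has a vertex of degree two. We refer to this as {\it padding}.

\begin{prp}
\label{prp:attain}
The following pairs $(n,\ex)$ are attainable:
\begin{enumerate}[(i)]
\item $n\geq 2$ and $0\leq\ex\leq\binom{n-2}{2}$;
\item $\ex=-1$ and $n\geq 9$;
\item $\ex=-2$ and $n\geq 8$;
\item $\ex=-3$, and $n\in\{7,13\}$ or $n\geq 15$;
\item $\ex=-j-2$ and $n\geq 7j$, for each $j\geq 2$.
\end{enumerate}
\end{prp}
\begin{proof}
Every graph below is formed from copies of $C_4$ and $H$ by full splicings.
So it is maximal Pfaffian by the Main Theorem.

\smallskip
(i) Let $F_n$ be the graph on $a_1,\dots,a_n,b_1,\dots,b_n$ in which $a_ib_j$ is an edge whenever $j\leq i+1$.
This is the Hessenberg pattern that attains Gibson's bound.
We have $F_2=C_4$, and $F_{n+1}$ arises from $F_n$ by doubling $a_n$, which has degree $n$.
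Hence $F_n$ is maximal Pfaffian and has excess $\binom{n-2}{2}$.

We show by induction on $n$ that each pair in (i) is attained by a graph with a vertex of degree two.
For $n=2$ we take $C_4$.
In order $n+1$, the values up to $\binom{n-2}{2}$ are obtained by padding.
For $2\leq d\leq n$, doubling the vertex $a_{d-1}$ of $F_n$, which has degree $d$, gives excess $\binom{n-2}{2}+d-2$.
This supplies the remaining values up to $\binom{n-1}{2}$.

\smallskip
(ii) and (iii) Doubling a vertex of $H$ attains $(8,-2)$. The resulting graph still has vertices of degree three,
and doubling one of them attains $(9,-1)$. Both graphs may be padded.

\smallskip
(iv) The graph $H$ attains $(7,-3)$, and a full splicing of two copies of $H$ attains $(13,-3)$.
A twin join of two copies of $H$ attains $(14,-4)$.
Doubling one of its vertices of degree three attains $(15,-3)$, and we then pad.

\smallskip
(v) Take a graph in $\mathcal{H}$ that attains $(7j-7,-j-1)$ and has a vertex of degree three.
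Double that vertex to attain $(7j-6,-j)$, and pad to attain $(n-6,-j)$.
Finally, form the full splicing with $H$ at a vertex of degree two.
By (\ref{eq:count}) and (\ref{eq:excess}), the result attains $(n,-j-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By Proposition~\ref{prp:matrix}, we must decide when $(n,\ex)$ is attainable, where $\ex:=m-4n+4$.
The bound of Theorem~\ref{thm:gibson} is equivalent to $\ex\leq\binom{n-2}{2}$.
The bound of Theorem~\ref{thm:lower} is equivalent to $\ex\geq -\lfloor n/7\rfloor-2$.

By Proposition~\ref{prp:attain}(i), all nonnegative values up to the first bound are attainable.
The second bound, together with Propositions~\ref{prp:small} and~\ref{prp:attain},
shows that the attainable negative values are exactly the following.
\[
\begin{array}{c|c}
n & \text{attainable negative values of } \ex\\ \hline
2\leq n\leq 6 & \text{none}\\
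7 & -3\\
8 & -2\\
9\leq n\leq 12 & -2,\ -1\\
13 & -3,\ -2,\ -1\\
14 & -4,\ -2,\ -1\\
n\geq 15 & \text{all integers from } -\lfloor n/7\rfloor-2 \text{ to } -1
\end{array}
\]
In each order, the least attainable excess corresponds to $m=\mu(n)$.
The values missing above it are $\ex=-2$ and $\ex=-1$ for $n=7$, then $\ex=-1$ for $n=8$, and $\ex=-3$ for $n=14$.
These are the four exceptional pairs $(7,22)$, $(7,23)$, $(8,27)$ and $(14,49)$.
\end{proof}

\end{document}
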